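# Hyperdescent for complexes of presheaves via commutative cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof that presheaves of unbounded complexes on any small site carry the local projective model structure, and that its fibrations are the surjections whose kernel satisfies hyperdescent. Instead of building a hypercover for each lifting problem, we select a subobject of one explicit hypercover, indexed by the commutative cubes of the site. This removes both the coskeleton induction and the need for a separate size bound on hypercovers.

## 1. Introduction

Let $(\mathcal C,\tau)$ be a small site and $\Lambda$ a commutative ring. We assume neither fibre products nor enough points. Let $\mathbf U$ be the category of presheaves of unbounded chain complexes of $\Lambda$-modules on $\mathcal C$. The words *surjective*, *acyclic* and *quasi-isomorphism* are meant objectwise.

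In the *projective* model structure on $\mathbf U$, the fibrations are the surjections and the weak equivalences are the quasi-isomorphisms. Let $W$ be the class of *$\tau$-local equivalences*, that is, the maps inducing isomorphisms on all homology sheaves.

**Theorem** ([CG, Theorem 5.7]). *The left Bousfield localization $\mathbf U/\tau$ of the projective model structure at $W$ exists, and:*

1. *its cofibrations are the projective cofibrations, and its class of weak equivalences is $W$;*
2. *it is proper, tractable, cellular and stable;*
3. *its fibrations are the surjections whose kernel satisfies descent for all hypercovers. In particular, its fibrant objects are those satisfying descent for all hypercovers.*

### Known proofs

Choudhury and Gallauer [CG] take the existence of the model structure from Ayoub [Ay]. They deduce (3), through the Dold–Kan correspondence, from the work of Dugger, Hollander and Isaksen [DHI] on simplicial presheaves. Cisinski and Déglise [CD] prove the analogue for complexes of sheaves, with Verdier's hypercovering theorem as input.

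The simplest proof I know of is Hinich's direct proof of (1) and (3) [Hin, §1.3]. He takes the cones on the chain complexes of hypercovers as generating trivial cofibrations. Besides formal arguments, this needs three facts.

* **(A)** *The augmented chain complex of a hypercover is locally acyclic.* Both [Hin] and [CG] quote this from [SGA4, V.7.3.2].
* **(B)** *A cycle in a locally acyclic complex extends over some hypercover.* In [Hin, 1.3.6] the hypercover is built level by level, by covering successive coskeleta. To carry out that sketch one must also give each new level degeneracy maps, keep it a coproduct of representables, and make the extension vanish on degenerate simplices. The usual tool is the theory of split simplicial objects [DHI, §4].
* **(C)** *A set of hypercovers suffices.* The small object argument requires this. The generators in [Hin, 1.3.3] are indexed by all hypercovers, which form a proper class. The usual remedy, used in [CG], is the separate cofinality theorem [DHI, Proposition 6.7].

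### What is new

I keep Hinich's formal outline and replace its substance, (B) and (C), by one short argument (Lemma 3). The commutative cubes in $\mathcal C$ ending at an object $c$ index a hypercover of $c$, given by a formula. To extend a cycle, discard the cubes on which the obstruction is not a boundary. What remains is still a hypercover.

No simplicial object has to be extended, because all faces and degeneracies are present from the start. No size estimate is needed, because the subsets of a set form a set. Fact (A) is proved directly in Lemma 1.

The proof therefore quotes no result about hypercovers. It uses no coskeleton induction, split objects, normalized chains, Dold–Kan correspondence, homotopy theory of simplicial presheaves, or existence theorem for Bousfield localizations. It also covers (2), and gives the statement [CG, Theorem 5.11] on dense classes of hypercovers.

Indexing simplices by diagrams on the subsets of $[n]$ goes back to Kan's functor $\mathrm{Ex}$ [Ka]. For open subsets of a space, hypercovers of this shape are used by Dyckerhoff, Heine and Schneider [DHS, §4] to compare hypersheaves on a space and on a basis. A related nerve appears in Macpherson's work [Ma]. To my knowledge, their use to obtain (B) and (C) is new.

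## 2. Conventions and standard tools

We identify objects of $\mathcal C$ with representable presheaves, and write $\Lambda X$ for the free presheaf of modules on a presheaf of sets $X$. A statement about sections over $u$ holds *locally* if it holds after restriction along every $v\to u$ in some covering sieve. A complex is *locally acyclic* if its homology sheaves vanish, that is, if every cycle is locally a boundary.

Let $Y=(Y_n)_{n\ge -1}$ be an augmented simplicial presheaf. For $n\geq0$, an *$n$-sphere over $u$* is a family $y_0,\dots,y_n\in Y_{n-1}(u)$ with $d_iy_j=d_{j-1}y_i$ for $i<j$. A *filler* is a $y\in Y_n(u)$ with $d_iy=y_i$ for all $i$. We call $Y$ a *hypercover of $c$* if $Y_{-1}=c$, each $Y_n$ is a coproduct of representables, and every sphere locally has a filler. This is the definition of [CG] and [DHI], written out on sections.

For a hypercover $Y$, let
$$A_Y=(\cdots\to\Lambda Y_1\to\Lambda Y_0\to\Lambda c),\qquad \partial=\sum_i(-1)^id_i,$$
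with $\Lambda c$ in degree $-1$. This is a bounded below complex of projective presheaves. It is a shift of the cone of the augmentation $\Lambda Y\to\Lambda c$, where $\Lambda Y$ denotes the unaugmented complex.

Write $\mathrm{Hom}$ for the Hom complex. An object $K\in\mathbf U$ satisfies *descent for $Y$* if $K(c)\to\mathrm{Hom}(\Lambda Y,K)$ is a quasi-isomorphism. Equivalently, $\mathrm{Hom}(A_Y,K)$ is acyclic. This condition is invariant under shifts of $K$.

Let $S^n$ be $\Lambda$ in degree $n$, let $D^n$ be $\Lambda\xrightarrow{1}\Lambda$ in degrees $n$ and $n-1$, and let $\iota_n:S^{n-1}\to D^n$ be the inclusion. Beyond generalities on model categories, we use three textbook facts. None involves the topology.

* **(S1)** A map of complexes of modules has the right lifting property (RLP) for all $\iota_n$ if and only if it is surjective with acyclic kernel. The set $I=\{\iota_n\otimes\Lambda c : n\in\mathbb Z,\ c\in\mathcal C\}$ generates the projective cofibrations of $\mathbf U$. See [Ho, §2.3] and [Hir, 11.6.1].
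* **(S2)** If $A$ is a bounded below complex of projectives and $K$ is acyclic, then $\mathrm{Hom}(A,K)$ is acyclic.
* **(S3)** (Kan's recognition theorem [Ho, 2.1.19].) Let $I$ and $J$ be sets of maps in a locally presentable category. Let $W$ be a class of maps that contains the identities, is closed under retracts and has the two-out-of-three property. Suppose that
$$I\text{-inj}=W\cap J\text{-inj}\qquad\text{and}\qquad J\text{-cell}\subset W\cap I\text{-cof}.$$
Then there is a model structure with weak equivalences $W$, generating cofibrations $I$ and generating trivial cofibrations $J$.

Here $J$-inj is the class of maps with the RLP for $J$, $J$-cell is the class of transfinite composites of pushouts of maps in $J$, and $I$-cof is the class of maps with the left lifting property for $I$-inj.

## 3. Hypercovers and cubes

The first lemma is the classical cone argument, carried out locally.

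**Lemma 1.** *For every hypercover $Y$, the complex $A_Y$ is locally acyclic.*

*Proof.* Let $z\in A_Y(u)$ be a cycle. Let $T$ be the finite set of simplices occurring in $z$, together with their iterated faces down to degree $-1$. For each $y\in T$, in order of increasing degree $n$, we choose locally an $(n+1)$-simplex $ty$ with
$$d_0ty=y,\qquad d_{i+1}ty=td_iy\quad(0\le i\le n).$$
This is possible because $(y,td_0y,\dots,td_ny)$ is a sphere. Indeed $d_0td_jy=d_jy$, and for $i<j$ we have
$$d_{i+1}td_jy=td_id_jy=td_{j-1}d_iy=d_jtd_iy.$$
We pass to a cover only finitely many times, so $t$ is defined on all of $T$ locally on $u$. Extending $t$ linearly gives $\partial ty=y-t\partial y$. Hence $z=\partial tz$ locally. ∎

Fix $c\in\mathcal C$. Put $[n]=\{0,\dots,n\}$ and $[-1]=\emptyset$. A *cube of degree $n\ge-1$ over $c$* is a functor
$$F:\{\text{subsets of }[n]\}^{\mathrm{op}}\longrightarrow\mathcal C\qquad\text{with } F(\emptyset)=c.$$
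Its *apex* is $|F|=F([n])$. The only cube of degree $-1$ is $c$. The cubes of degree $0$ are the arrows to $c$, and those of degree $1$ are the commutative squares ending at $c$.

There are two operations on cubes.

* A monotone map $\theta:[m]\to[n]$ gives a cube $(\theta^*F)(S)=F(\theta(S))$. The inclusion $\theta([m])\subset[n]$ gives an arrow $|F|\to|\theta^*F|$. Both are compatible with composition. In particular, cubes have faces $d_iF$ and degeneracies $s_jF$.
* If $n\geq 0$, an arrow $v\to|F|$ gives a cube $F|_v$, obtained by replacing the apex with $v$ and composing. It has the same faces as $F$.

**Definition.** A *hypersieve* on $c$ is a set $R$ of cubes over $c$ that contains $c$, is closed under faces and degeneracies, and satisfies:

> $(*)$ If $F$ is a cube of degree $\ge0$ whose faces all lie in $R$, then $F|_v\in R$ for all $v\to|F|$ in some covering sieve.

For example, the set of all cubes over $c$ is a hypersieve. Write $R_n$ for the set of cubes of degree $n$ in $R$. The arrows $|F|\to|\theta^*F|$ make
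$$Y(R)_n=\coprod_{F\in R_n}|F|$$
an augmented simplicial presheaf.

**Lemma 2.** *If $R$ is a hypersieve on $c$, then $Y(R)$ is a hypercover of $c$.*

*Proof.* An $n$-sphere over $u$ consists of cubes $F_0,\dots,F_n\in R_{n-1}$ and arrows $u\to|F_i|$. Regard $F_i$ as a diagram on the subsets of $[n]\setminus\{i\}$. The sphere equations say that $F_i$ and $F_j$ agree on the subsets of $[n]\setminus\{i,j\}$, and that the two arrows from $u$ to the vertex $[n]\setminus\{i,j\}$ agree.

A sphere is therefore the same thing as a cube $F$ with apex $u$ and faces $d_iF=F_i\in R$. By $(*)$, locally $F|_v\in R$. The identity of $v$, in the summand indexed by $F|_v$, is then a filler. ∎

We call the $Y(R)$ *cubical hypercovers*. They are simplicial hypercovers in the ordinary sense. Since $\mathcal C$ is small, **they form a set**.

**Lemma 3.** *Let $K\in\mathbf U$ be locally acyclic and let $x\in K_{-1}(c)$ be a cycle. Then there are a hypersieve $R$ on $c$ and a chain map $h:A_{Y(R)}\to K$ whose component $\Lambda c\to K_{-1}$ is $x$.*

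*Proof.* By the Yoneda lemma, such a map is a family of sections $h(F)\in K_n(|F|)$, for $F\in R_n$, with $h(c)=x$ and
$$\partial h(F)=z(F),\qquad\text{where}\quad z(F)=\sum_{i=0}^n(-1)^i\,h(d_iF)\big|_{|F|}\qquad(n\ge0).$$

Read this equation as a definition of $R$ and $h$, by recursion on the degree, starting from $h(c)=x$. A cube $F$ belongs to $R$ exactly when its faces do and $z(F)$ is a boundary. In that case choose $h(F)$ with $\partial h(F)=z(F)$, taking $h(F)=0$ whenever $z(F)=0$. By construction, $R$ is closed under faces.

*Condition $(*)$.* Suppose the faces of $F$ lie in $R$. Then $z(F)$ is a cycle. In degree $0$ it is a restriction of $x$, and in higher degrees
$$\partial z(F)=\sum_{i,j}(-1)^{i+j}h(d_jd_iF)\big|_{|F|}=0$$
by the simplicial identities. So $z(F|_v)=z(F)|_v$ is a boundary for all $v\to|F|$ in a covering sieve. For these, $F|_v\in R$.

*Degeneracies.* We show by induction on $n\geq 0$ that $G\in R_n$ implies $s_jG\in R$ and $h(s_jG)=0$. The faces $d_j$ and $d_{j+1}$ of $s_jG$ both equal $G$, with the identity arrow on apexes, so their terms in $z(s_jG)$ cancel. Every other face is a degeneracy of a face of $G$. By induction it lies in $R$ and $h$ vanishes on it. Thus $z(s_jG)=0$, which proves the claim. ∎

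**Corollary 4.** *A locally acyclic $K$ that satisfies descent for the cubical hypercovers is acyclic.*

*Proof.* Let $x$ be a cycle of $K(c)$. After a shift we may assume it has degree $-1$. By descent, the map $h$ of Lemma 3 is null-homotopic, say $h=\partial k+k\partial$. Since $A_{Y(R)}$ vanishes in degree $-2$, this gives $x=\partial k(c)$. ∎

## 4. Proof of the theorem

### The model structure and its fibrations

Let $A\in\mathbf U$ be a bounded below complex of projectives, and let $p$ be a surjection with kernel $K$. Then $\mathrm{Hom}(A,p)$ is surjective with kernel $\mathrm{Hom}(A,K)$. By adjunction and (S1),
$$p\text{ has the RLP for all }\iota_n\otimes A\iff \mathrm{Hom}(A,K)\text{ is acyclic.}\tag{$\dagger$}$$
By (S2), each $\iota_n\otimes A$ is therefore a projective cofibration. It is injective, and its cokernel is the shift $S^n\otimes A$, which is consequently cofibrant.

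Define the set
$$J=\{0\to D^n\otimes\Lambda c\}\ \cup\ \{\iota_n\otimes A_Y : Y\text{ a cubical hypercover}\},$$
where $n$ ranges over $\mathbb Z$ and $c$ over $\mathcal C$. The RLP for the first family means surjectivity. By $(\dagger)$, $J$-inj consists of the surjections whose kernel satisfies descent for the cubical hypercovers.

We apply (S3). The category $\mathbf U$ is locally presentable, and $W$ clearly has the required closure properties.

*$I\text{-inj}=W\cap J\text{-inj}$.* The left side consists of the surjections with acyclic kernel. By the long exact sequence of homology sheaves, the right side consists of the surjections whose kernel is locally acyclic and satisfies descent for the cubical hypercovers. These classes agree by (S2) and Corollary 4.

*$J\text{-cell}\subset W\cap I\text{-cof}$.* The maps in $J$ are projective cofibrations, hence so are those in $J$-cell. By Lemma 1, the maps in $J$ are injective with locally acyclic cokernel. The same holds for their pushouts, which therefore lie in $W$. Homology sheaves commute with filtered colimits, so $W$ is closed under transfinite composition.

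We obtain a model structure $\mathbf U/\tau$ satisfying (1), whose class of fibrations is $J$-inj.

For *every* hypercover $Y$, the cofibrations $\iota_n\otimes A_Y$ lie in $W$ by Lemma 1. By $(\dagger)$, the kernel of a fibration therefore satisfies descent for all hypercovers. Conversely, a surjection with such a kernel lies in $J$-inj. This proves (3).

### The remaining assertions

These are formal.

*It is the left Bousfield localization at $W$.* By the definition [Hir, 3.3.1], we must check that the $W$-local equivalences of the projective structure are exactly the maps in $W$. Maps in $W$ are tautologically $W$-local equivalences.

For the converse, note that the identity $\mathbf U\to\mathbf U/\tau$ is left Quillen. So if $Z$ is fibrant in $\mathbf U/\tau$, the homotopy function complexes into $Z$ are the same in both structures [Hir, 17.4.16]. Hence $Z$ is $W$-local. A $W$-local equivalence thus induces a bijection on maps into every such $Z$ in $\mathrm{Ho}(\mathbf U/\tau)$. It is therefore invertible there, and so lies in $W$.

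*Proper.* Cofibrations are injective and fibrations are surjective. A pushout of an injection is an injection with the same cokernel. A pullback of a surjection is a surjection with the same kernel. In both cases, apply the five lemma to the long exact sequences of homology sheaves.

*Tractable.* The category is locally presentable. The domains of the maps in $I$ and $J$ are bounded below complexes of projectives, so they are cofibrant.

*Cellular.* We check the three conditions of [Hir, 12.1.1]. Every object is small. Cofibrations are effective monomorphisms, since $\mathbf U$ is abelian. It remains to show that the domains and codomains of the maps in $I$ are compact.

In a relative $I$-cell complex, each section involves only finitely many cells. This applies in particular to the boundary of a cell. By induction on the stage of attachment, every cell, and hence every section, lies in a finite subcomplex. Each domain or codomain of a map in $I$ is generated by one section, so any map from it factors through a finite subcomplex.

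*Stable.* Let $K$ be fibrant. The usual path complex, with terms $K_n\oplus K_n\oplus K_{n+1}$, factors the diagonal of $K$ as a quasi-isomorphism followed by a surjection. The kernel of this surjection is the shift $K[1]$, so it is a fibration by (3). Hence the loop functor of $\mathrm{Ho}(\mathbf U/\tau)$ is induced by the shift. It is invertible, because the shift is an automorphism of $\mathbf U$ that preserves and reflects $W$.

This completes the proof of the theorem. ∎

## 5. Dense classes of hypercovers

The same argument gives [CG, Theorem 5.11]. There the class $\mathcal S$ is assumed to contain a set of hypercovers refining all hypercovers, which implies the hypothesis below.

**Corollary 5.** *Let $\mathcal S$ be a class of hypercovers such that every cubical hypercover of any object $c$ receives a map over $c$ from a member of $\mathcal S$. Then descent for $\mathcal S$ implies descent for all hypercovers. Moreover, $\mathbf U/\tau$ is the left Bousfield localization of $\mathbf U$ at the shifts of the maps $\Lambda Y\to\Lambda c$ with $Y\in\mathcal S$.*

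*Proof.* Corollary 4 holds with $\mathcal S$ in place of the cubical hypercovers: in its proof, precompose $h$ with a map $A_Y\to A_{Y(R)}$ induced by a refinement $Y\in\mathcal S$.

Let $K$ satisfy descent for $\mathcal S$. Choose a trivial cofibration $K\to K'$ in $\mathbf U/\tau$ with $K'$ fibrant. The functors $\mathrm{Hom}(A_Y,-)$ are exact, so the locally acyclic complex $K'/K$ satisfies descent for $\mathcal S$. It is therefore acyclic. By (S2) and exactness, $K$ satisfies descent for all hypercovers.

For the last assertion it suffices to compare local objects. The listed maps lie in $W$ by Lemma 1, so every $W$-local object is local for them. Conversely, let $K$ be local for them. Their sources and targets are cofibrant, so $\pi_0$ of the function complexes into $K$ consists of chain homotopy classes. Thus $K$ satisfies descent for $\mathcal S$. It is then fibrant in $\mathbf U/\tau$, and hence $W$-local. ∎

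## References

Numbering in [CG], [DHI] and [Hin] follows the arXiv versions, except that Proposition 6.7 of [DHI] is numbered as cited in [CG].

* [Ay] J. Ayoub, *Les six opérations de Grothendieck et le formalisme des cycles évanescents dans le monde motivique II*, Astérisque 315 (2007), §4.4.
* [CD] D.-C. Cisinski, F. Déglise, *Local and stable homological algebra in Grothendieck abelian categories*, Homology Homotopy Appl. 11 (2009); arXiv:0712.3296.
* [CG] U. Choudhury, M. Gallauer Alves de Souza, *Homotopy theory of dg sheaves*, arXiv:1511.02828.
* [DHI] D. Dugger, S. Hollander, D. C. Isaksen, *Hypercovers and simplicial presheaves*, Math. Proc. Cambridge Philos. Soc. 136 (2004); arXiv:math/0205027.
* [DHS] T. Dyckerhoff, T. Heine, S. Schneider, *Hypersheaves and bases*, arXiv:2506.14007.
* [Hin] V. Hinich, *Deformations of sheaves of algebras*, Adv. Math. 195 (2005); arXiv:math/0310116.
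* [Hir] P. S. Hirschhorn, *Model Categories and Their Localizations*, Math. Surveys Monogr. 99, AMS, 2003.
* [Ho] M. Hovey, *Model Categories*, Math. Surveys Monogr. 63, AMS, 1999.
* [Ka] D. M. Kan, *On c.s.s. complexes*, Amer. J. Math. 79 (1957).
* [Ma] A. W. Macpherson, *An alternative to hypercovers*, arXiv:2008.11912.
* [SGA4] M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Tome 2, Lecture Notes in Math. 270, Springer, 1972.
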